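\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\tB}{\tilde B}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\a}{\mathbf a}
\renewcommand{\b}{\mathbf b}
\renewcommand{\v}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
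\newcommand{\g}{\mathbf g}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\0}{\mathbf 0}

\title{Universal geometric coefficients in finite type via sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Reading's theorem that, for an exchange matrix $B$ of finite type and any underlying ring $R$, the $\g$-vectors for $B^T$ are a positive $R$-basis for $B$, and hence are universal geometric coefficients.
The proof exhibits the dual basis: for each $\g$-vector, there is a seed and a coordinate in which that $\g$-vector is the only positive one.
We find the seed by treating a column of $B$ as a coefficient row for $B^T$.
This one step replaces the reduction to acyclic seeds and the induction in a Coxeter group.
We also give brief proofs of the two structure theorems for the mutation fan.
\end{abstract}
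\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper, we give a short proof of the construction of universal geometric cluster algebras of finite type in \cite[Theorem~10.12]{universal}.
That theorem concerns an arbitrary skew-symmetrizable exchange matrix $B$ of finite type and an arbitrary underlying ring $R$.
It says that the $\g$-vectors for $B^T$ are a positive $R$-basis for $B$ (Theorem~\ref{main}).
Consequently, the cluster algebra having these vectors as coefficient rows specializes uniquely to every geometric cluster algebra over $R$ with exchange matrix $B$ (Corollary~\ref{main cor}).

The hard part is to show that the $\g$-vectors are independent.
Reading mutates $B$ to an acyclic matrix, identifies certain mutation maps with simple reflections of a Coxeter group, and argues by induction on the length of a ray in the Tits cone.
The induction rests on the theory of the mutation fan, on Cambrian fans \cite{camb_fan,YZ}, and on frameworks \cite{framework}.
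The other treatments of universal coefficients in finite type that we know of also start from an acyclic seed, and use its root system \cite{ca4,YZ} or its representation theory \cite{Najera}.
The recent solution of the affine case \cite{affine} takes the finite case as an input.

Here we treat each $\g$-vector separately, starting from any seed that contains it.
Finite type implies that every coefficient row can be mutated to a nonnegative vector (Lemma~\ref{cover}).
A column of $B$ behaves like a coefficient row for $B^T$ as long as we do not mutate at its index.
So we can make any index a sink without disturbing the $\g$-vector at that index.
At a sink, that $\g$-vector is the only one that is positive in the corresponding coordinate (Lemma~\ref{sink}), and independence follows.

The whole argument is in Section~\ref{basis sec}.
It uses the recursion for $\g$-vectors and three standard facts, stated in Section~\ref{defs sec}: a criterion for finite type, sign-coherence, and the rule for changing the initial seed.
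Each of the three has a counterpart in Reading's proof, and we assume none of the results of \cite{universal}.
Several of our steps have precedents, which are described in Remark~\ref{credit}.
Section~\ref{univ sec} passes from bases to cluster algebras.
Section~\ref{fan sec}, which is not needed for the main theorem, recovers the structure theorems for the mutation fan in a few paragraphs.

We write $[n]=\set{1,\ldots,n}$ and $[a]_+=\max(a,0)$, and $\e_1,\ldots,\e_n$ are the standard basis vectors of $\reals^n$.
Inequalities and the operations $[\,\cdot\,]_+$ and $\min$ are applied to vectors coordinatewise.
The \newword{underlying ring} $R$ is $\integers$ or a subfield of~$\reals$.

\section{Mutation maps and \texorpdfstring{$\g$}{g}-vectors}\label{defs sec}
In this section, we recall the definitions and state the results that we quote.

\begin{definition}[\emph{Mutation maps}]
Let $B=(b_{ij})$ be an \newword{exchange matrix}, that is, a skew-symmetrizable $n\times n$ integer matrix.
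Let $\T_n$ be the $n$-regular tree, with the edges at each vertex labeled by $[n]$ and with a root $t_0$.
Given $\a\in\reals^n$, we attach a matrix $B_t=(b^t_{ij})$ and a vector $\a^t=(a^t_1,\ldots,a^t_n)$ to each vertex $t$, starting from $B$ and $\a$ at $t_0$.
If an edge labeled $j$ joins $t$ to $t'$, then
\begin{equation}\label{rule}
a_i^{t'}=\begin{cases}
-a_j^t&\text{if }i=j,\\
a_i^t+[a_j^t]_+[b^t_{ji}]_+-[-a_j^t]_+[-b^t_{ji}]_+&\text{if }i\neq j,
\end{cases}
\end{equation}
and $B_{t'}$ comes from $B_t$ by negating row $j$ and applying \eqref{rule} to every other row.
Thus $\a^t$ is the usual mutation of a coefficient row $\a$.
These rules hold in both directions along each edge, and matrix mutation commutes with transposition.
Each \newword{mutation map} $\a\mapsto\a^t$ is a homeomorphism of $\reals^n$ that fixes $\0$ and permutes~$R^n$.
For $J\subseteq[n]$, let $\T_J$ be the subtree reached from $t_0$ along edges with labels in~$J$.
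\end{definition}

\begin{definition}[\emph{Positive $R$-basis for $B$}]
A finite formal sum $\sum_ic_i\v_i$, with $c_i\in R$ and $\v_i\in\reals^n$, is a \newword{$B$-coherent linear relation} if $\sum_ic_i\v_i^t=\0$ and $\sum_ic_i\min(\v_i^t,\0)=\0$ for all $t$.
An equivalent condition is
\begin{equation}\label{coherent}
\sum_ic_i[\v_i^t]_+=\sum_ic_i[-\v_i^t]_+=\0\qquad\text{for all }t.
\end{equation}
An \newword{expansion} of $\a$ in a family $(\b_i:i\in I)$ of vectors in $R^n$ is a $B$-coherent linear relation $\a-\sum_ic_i\b_i$.
The family is an \newword{$R$-basis for $B$} if every $\a\in R^n$ has an expansion and the only $B$-coherent linear relation among the $\b_i$ is the trivial one.
The basis is \newword{positive} if every $\a\in R^n$ has an expansion with all $c_i\ge0$.
\end{definition}

\begin{definition}[\emph{$\g$-Vectors for $B^T$}]
We write $\g_{i;t}\in\integers^n$ for the $\g$-vectors associated to the \emph{transpose} $B^T$ at $t_0$, and $G(B)$ for the set of all these vectors.
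They are determined by $\g_{i;t_0}=\e_i$ and the following recursion \cite[Proposition~6.6]{ca4}.
If an edge labeled $j$ joins $t$ to $t'$, then $\g_{i;t'}=\g_{i;t}$ for $i\neq j$, and for \emph{both} signs $\ep=\pm1$,
\begin{equation}\label{g recur}
\g_{j;t'}=-\g_{j;t}+\sum_{i=1}^n[\ep b^t_{ji}]_+\,\g_{i;t}-\sum_{i=1}^n[\ep c^t_{ij}]_+\,(b_{i1},\ldots,b_{in}).
\end{equation}
Here $(c^t_{ij})$ is the matrix of coefficient rows at $t$ for $B^T$ with principal coefficients at $t_0$.
We will not need to know its entries.
\end{definition}

The matrix $B$ is of \newword{finite type} if its cluster algebras have finitely many seeds.
By \cite[Theorem~1.8]{ca2}, this holds, for any choice of coefficients, if and only if $|b^t_{ij}b^t_{ji}|\le3$ for all $i$, $j$ and $t$.
We use only the following immediate consequence.

\begin{theorem}\label{finite}
If $B$ is of finite type, then so are $B^T$, each $B_t$, and each principal submatrix of $B$.
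In particular, $G(B)$ is finite.
\end{theorem}

Vectors are \newword{sign-coherent} if no two of them have strictly opposite signs in any coordinate.
The next theorem is sign-coherence for principal coefficients at $t$.
It is \cite[Corollary~5.5]{GHKK}, applied to $B_t$.

\begin{theorem}\label{sign}
If $\v_i^t=\e_i$ for all $i\in[n]$, then $\v_1^s,\ldots,\v_n^s$ are sign-coherent for every vertex $s$.
\end{theorem}

The last fact is the rule \cite[Conjecture~7.12]{ca4} for changing the initial seed, iterated along the path from $t_0$ to $s$.
It is deduced from sign-coherence in \cite[Proposition~4.2]{NZ}.

\begin{theorem}\label{reroot}
For all vertices $s$ and $t$, the image $\g_{i;t}^s$ of $\g_{i;t}$ under $\a\mapsto\a^s$ is the $\g$-vector indexed by $(i,t)$ for the initial matrix $B_s^T$ at $s$.
In particular, $\g_{i;t}^t=\e_i$, and $\a\mapsto\a^s$ is a bijection from $G(B)$ to $G(B_s)$.
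\end{theorem}

Together, Theorems~\ref{sign} and~\ref{reroot} say that $\g^s_{1;t},\ldots,\g^s_{n;t}$ are sign-coherent for all $s$ and $t$.
In \cite{universal}, sign-coherence appears as an assumption, the ``Standard Hypotheses.''
The role of \cite{GHKK} here is only to discharge that assumption.

\section{Bases in finite type}\label{basis sec}
In this section, we prove the main theorem.

\begin{theorem}\label{main}
If $B$ is an exchange matrix of finite type and $R$ is any underlying ring, then the set $G(B)$ of $\g$-vectors for $B^T$ is a positive $R$-basis for $B$.
\end{theorem}

Independence will come from the following proposition, which produces a dual basis.

\begin{proposition}\label{dual}
Suppose $B$ is of finite type and $\v\in G(B)$.
Then there are a vertex $s$ and an index $k$ such that $v^s_k=1$, while $w^s_k\le0$ for every other $\w\in G(B)$.
\end{proposition}

We prepare for the proofs with three lemmas.
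Let $C_t=\set{\a\in\reals^n:\a^t\ge\0}$.

\begin{lemma}\label{expand}
If $\a\in C_t$, then for every vertex $s$,
\[\a^s=\sum_{i=1}^na_i^t\,\g^s_{i;t}\qquad\text{and}\qquad[\pm\a^s]_+=\sum_{i=1}^na_i^t\,[\pm\g^s_{i;t}]_+.\]
In particular, $C_t$ is the nonnegative span of $\g_{1;t},\ldots,\g_{n;t}$.
\end{lemma}
\begin{proof}
The first identity holds for $s=t$ because $\g^t_{i;t}=\e_i$.
Wherever it holds, it writes $\a^s$ as a nonnegative combination of sign-coherent vectors, so the second identity holds there too.
By \eqref{rule}, the value of a vector at a neighbor of $s$ is a linear function of its positive and negative parts at $s$.
So the first identity holds at each neighbor of $s$, and both identities hold everywhere by induction.
For the last assertion, take $s=t_0$ and let $\a^t$ range over all nonnegative vectors.
\end{proof}

\begin{lemma}\label{cover}
Suppose $B$ is of finite type.
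For every $J\subseteq[n]$ and $\a\in\reals^n$, there is a vertex $t\in\T_J$ such that $a^t_j\ge0$ for all $j\in J$.
\end{lemma}
\begin{proof}
On $\T_J$, the coordinates indexed by $J$ mutate according to the principal submatrix indexed by $J$, which is of finite type.
So we may take $J=[n]$, and we must show that $U=\bigcup_tC_t$ is all of $\reals^n$.
Since $G(B)$ is finite, there are finitely many distinct cones $C_t$, so $U$ is closed.
Let $Z$ be the union of the subspaces spanned by at most $n-2$ vectors of $G(B)$.
This is a finite union of subspaces of codimension at least $2$, so $\reals^n\setminus Z$ is connected and dense.

Suppose $\a\in C_t\setminus Z$.
By Lemma~\ref{expand}, there is an index $j$ with $a_i^t>0$ for all $i\neq j$.
Let $t'$ be joined to $t$ by the edge labeled $j$.
Since $a_j^t\ge0$, the rule \eqref{rule} gives $a_i^{t'}>0$ for all $i\neq j$ as well.
These strict inequalities hold for every $\b$ near $\a$, and one of $b_j^t$ and $b_j^{t'}=-b_j^t$ is nonnegative.
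So $C_t\cup C_{t'}$ contains a neighborhood of $\a$.
Thus $U\setminus Z$ is open, closed and nonempty in $\reals^n\setminus Z$.
It is therefore all of $\reals^n\setminus Z$, and taking closures gives $U=\reals^n$.
\end{proof}

Call $k$ a \newword{sink} of $B$ if $b_{ik}\ge0$ for all $i$.

\begin{lemma}\label{sink}
Suppose $B$ is of finite type and $k$ is a sink of $B$.
Then $\e_k$ is the only vector in $G(B)$ whose $k$th coordinate is positive.
\end{lemma}
\begin{proof}
Let $J=[n]\setminus\set k$.
For $t\in\T_J$, we have $\g_{k;t}=\e_k$, and \eqref{rule} shows that
\begin{equation}\label{shift}
(\a+m\e_k)^t=\a^t+m\e_k\qquad\text{for all $\a\in\reals^n$ and $m\in\reals$.}
\end{equation}
We claim that $\g_{i;t}$ has $k$th coordinate $0$ whenever $t\in\T_J$ and $i\in J$.
This is true at $t_0$.
Suppose it is true at $t$, and let an edge labeled $j\in J$ join $t$ to $t'$.
By \eqref{g recur}, the $k$th coordinate of $\g_{j;t'}$ is
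\[[\ep b^t_{jk}]_+-\sum_{i=1}^n[\ep c^t_{ij}]_+\,b_{ik}.\]
Choosing $\ep$ to make the first term vanish, we see that this coordinate is nonpositive.
It is also nonnegative, because $\g_{j;t'}$ and $\g_{k;t'}=\e_k$ are sign-coherent.
This proves the claim.

Now let $\w\in G(B)$ have $w_k>0$.
Lemma~\ref{cover} gives $t\in\T_J$ with $w^t_j\ge0$ for all $j\in J$.
By \eqref{shift} and Lemma~\ref{expand}, we have $\w-w_k^t\e_k=\sum_{i\in J}w_i^t\,\g_{i;t}$.
The claim then gives $w^t_k=w_k\ge1$, so $\w\in C_t$.

Since $\w$ is a $\g$-vector, $\w^s$ is a standard basis vector for some $s$.
By Lemma~\ref{expand}, $\w^s=\sum_iw_i^t\,\g^s_{i;t}$.
The $\g^s_{i;t}$ are nonzero sign-coherent integer vectors, so taking $\ell^1$-norms gives $1\ge\sum_iw_i^t$.
Hence $\w^t=\e_k$, and $\w=\e_k$ by \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dual}]
Write $\v=\g_{k;t}$.
By Theorem~\ref{reroot}, we may move the root to $t$, so that $\v=\e_k$.
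Let $J=[n]\setminus\set k$.
On $\T_J$, row $k$ of $B^T$ mutates as a coefficient row for $B^T$.
Applying Lemma~\ref{cover} to $B^T$ and this row, we obtain $s\in\T_J$ such that $b^s_{jk}\ge0$ for all $j\in J$.
That is, $k$ is a sink of $B_s$.
Also $\v=\g_{k;s}$, so $\v^s=\e_k$.
Since $\w\mapsto\w^s$ is a bijection from $G(B)$ to $G(B_s)$, Lemma~\ref{sink} for $B_s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $\a\in R^n$, Lemma~\ref{cover} provides $t$ with $\a\in C_t$.
The numbers $a_i^t$ are nonnegative elements of $R$, and $\a-\sum_ia_i^t\,\g_{i;t}$ is a $B$-coherent linear relation by Lemma~\ref{expand}.

Now suppose $\sum_{\w\in G(B)}c_\w\w$ is a $B$-coherent linear relation, and let $\v\in G(B)$.
With $s$ and $k$ as in Proposition~\ref{dual}, condition \eqref{coherent} gives $0=\sum_\w c_\w[w^s_k]_+=c_\v$.
\end{proof}

The same computation shows that the coefficient of $\v$ in the expansion of any $\a\in R^n$ is $[a^s_k]_+$.

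\begin{example}
The matrix $B=\begin{bsmallmatrix*}[r]0&1&-1\\-1&0&1\\1&-1&0\end{bsmallmatrix*}$ is of type $A_3$ and has no sink.
The set $G(B)$ consists of the six vectors $\pm\e_i$ together with $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$.
Take $\v=\e_3$.
Mutation at $1$ changes the third column from $(-1,1,0)$ to $(1,0,0)$, so it makes $3$ a sink.
At the resulting vertex $s$, we have $[a_3^s]_+=[a_3-[-a_1]_+]_+$.
This function is $1$ at $\e_3$ and $0$ at the other eight vectors.
\end{example}

\begin{remark}\label{credit}
Here we describe what the proof owes to earlier work.
Detecting a coefficient by a coordinate in which only one vector is positive is Reading's method \cite[Proposition~4.12]{universal}.
Lemma~\ref{sink} is a form of \cite[Lemma~10.8]{universal}, which is derived there from Cambrian fans, frameworks and the mutation fan.
Lemma~\ref{expand} corresponds to \cite[Propositions~5.9 and~8.13]{universal}.
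Lemma~\ref{cover} is the known completeness of the $\g$-vector fan in finite type, and the topological argument for it is standard.
(Compare \cite[Proposition~2.18]{Nakanishi}.)

Sinks also lie behind the primitive exchange relations of \cite[Section~12]{ca4} and \cite[Section~5]{YZ} and the $u$-variables of \cite{AHL}.
In those papers and in \cite{universal}, the sinks are reached from an acyclic seed by repeated mutation at sinks or sources.
One must then prove that this process meets every cluster variable, and that is where the root system enters.
Proposition~\ref{dual} avoids the question by freezing $k$ and applying Lemma~\ref{cover} to its column.
In the language of \cite[Section~9]{GHKK}, we pass to a seed optimized for the frozen index $k$.
This shortcut and the direct proof of Lemma~\ref{sink} are what we add.
\end{remark}

\section{Universal geometric coefficients}\label{univ sec}
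In this section, we translate Theorem~\ref{main} into a statement about cluster algebras.
The translation is \cite[Theorem~4.4]{universal}.
We include a condensed version of Reading's argument for completeness.

\begin{definition}[\emph{Universal extended exchange matrix}]\label{univ def}
Let $\tB$ consist of $B$ and coefficient rows $(\b_i:i\in I)$ in $R^n$.
Let $\P$ be the group of all formal products $\prod_{i\in I}u_i^{m_i}$ with $m_i\in R$, with $\oplus$ given by the minimum of exponents.
We regard $\P$ as the $R$-module $R^I$, with the product of the discrete topologies.
The coefficient $y_{j;t}\in\P$ has as its $u_i$-exponent the $j$th coordinate of $\b_i^t$.
The cluster algebra $\A_R(\tB)$ is generated over $\integers\P$ by cluster variables $x_{i;t}$.
These are algebraically independent at $t_0$, and across an edge labeled $j$ they satisfy $x_{i;t'}=x_{i;t}$ for $i\neq j$ and
\begin{equation}\label{exchange}
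(y_{j;t}\oplus1)\,x_{j;t}\,x_{j;t'}=y_{j;t}\prod_ix_{i;t}^{[b^t_{ij}]_+}+\prod_ix_{i;t}^{[-b^t_{ij}]_+}.
\end{equation}

Let $\tB'$ be another extension of $B$ over $R$, with its data marked by primes.
A \newword{coefficient specialization} is a ring homomorphism $\A_R(\tB)\to\A_R(\tB')$ that sends each $x_{i;t_0}$ to $x'_{i;t_0}$ and restricts to a continuous $R$-linear map $\varphi:\P\to\P'$ with
\begin{equation}\label{spec}
\varphi(y_{j;t})=y'_{j;t}\quad\text{and}\quad\varphi(y_{j;t}\oplus1)=y'_{j;t}\oplus1\qquad\text{for all $j$ and $t$.}
\end{equation}
We call $\tB$ \newword{universal over $R$} if there is exactly one coefficient specialization for each~$\tB'$.
\end{definition}

\begin{proposition}\label{basis univ}
For any exchange matrix $B$, an extension $\tB$ is universal over $R$ if and only if its coefficient rows are an $R$-basis for $B$.
\end{proposition}
\begin{proof}
Every continuous $R$-linear map $\varphi:\P\to\P'$ satisfying \eqref{spec} extends uniquely to a coefficient specialization.
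Indeed, by the Laurent phenomenon \cite[Theorem~3.1]{ca1}, $\A_R(\tB)$ lies in the domain $\integers\P[x_{1;t_0}^{\pm1},\ldots,x_{n;t_0}^{\pm1}]$, and likewise for $\tB'$.
The extension must therefore be the restriction of the evident map of Laurent polynomial rings.
That map sends $x_{i;t}$ to $x'_{i;t}$, by \eqref{exchange} and induction.

A map $\varphi$ can be chosen one component at a time, with one component $\P\to R$ for each coefficient row $\a$ of $\tB'$.
A continuous $R$-linear map $\P\to R$ has open kernel, so it depends on finitely many exponents.
These maps are thus exactly the maps $\prod_iu_i^{m_i}\mapsto\sum_ic_im_i$ with finitely many $c_i\in R$ nonzero.
In this component, \eqref{spec} says that $\a-\sum_ic_i\b_i$ is a $B$-coherent linear relation.
So $\tB$ is universal if and only if every $\a\in R^n$ has exactly one expansion, which is to say that the $\b_i$ are an $R$-basis for $B$.
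\end{proof}

\begin{cor}\label{main cor}
If $B$ is of finite type, then the extension of $B$ with coefficient rows $G(B)$ is universal over every underlying ring.
For $\v$, $s$ and $k$ as in Proposition~\ref{dual}, the coefficient specialization sends $u_\v$ to $y'_{k;s}/(y'_{k;s}\oplus1)$.
\end{cor}
\begin{proof}
Theorem~\ref{main} and Proposition~\ref{basis univ} give the first assertion.
Proposition~\ref{dual} says that $u_\v=y_{k;s}/(y_{k;s}\oplus1)$, so the second follows from \eqref{spec}.
\end{proof}

\section{The mutation fan}\label{fan sec}
In this section, $B$ is arbitrary.
Although we have not needed the mutation fan, its basic properties \cite[Theorems~5.13 and~8.7]{universal} follow quickly in the same notation.

\begin{definition}[\emph{The mutation fan}]
Two vectors $\a$ and $\b$ are in the same \newword{$B$-class} if $a_j^t$ and $b_j^t$ have the same sign ($+$, $-$ or $0$) for all $j$ and $t$.
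A \newword{$B$-cone} is the closure of a $B$-class, and $\F_B$ is the collection of all faces of $B$-cones.
Here a \newword{face} of a convex set $K$ is a convex subset that contains every segment in $K$ whose relative interior it meets.
\end{definition}

\begin{theorem}
The collection $\F_B$ is a complete fan.
The full-dimensional cones of $\F_B$ that can be reached from the nonnegative orthant by crossing common facets are exactly the $\g$-vector cones $C_t$.
If $B$ is of finite type, then $\F_B$ consists of the cones $C_t$ and their faces.
\end{theorem}
\begin{proof}
Write $\x\preceq\y$ if each $x_j$ is zero or has the sign of $y_j$.
As in \cite[Proposition~5.23]{universal}, consider the sets $K(\b)=\set{\a:\a^t\preceq\b^t\text{ for all }t}$.
Fix $\b$.
The rule \eqref{rule} is linear on each of two closed halfspaces.
On each edge leading away from $t_0$, choose a halfspace containing $\b^t$, and compose the corresponding linear maps to obtain linear maps $L_t$.
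Induction along the tree shows that $K(\b)=\set{\a:L_t\a\preceq\b^t\text{ for all }t}$ and that $\a^t=L_t\a$ on $K(\b)$.
So $K(\b)$ is a closed convex cone on which each function $a_j^t$ is linear and does not change sign.
It contains the $B$-class of $\b$, and this class contains $\a+\delta\b$ for all $\a\in K(\b)$ and $\delta>0$.
Thus the $B$-cones are the sets $K(\b)$, and they cover $\reals^n$.

Let $K=K(\b)$ and $K'=K(\b')$.
Then $K\cap K'$ is cut out of either cone by the equations $a_j^t=0$, for those $(j,t)$ at which the signs of $\b$ and $\b'$ differ.
So it is a face of both.
If $F$ and $F'$ are faces of $K$ and $K'$, then $K\cap F'$ is a face of $K\cap K'$, and hence of $K$.
Therefore $F\cap F'$ is a face of $F$, and symmetrically of $F'$.
We conclude that $\F_B$ is a complete fan.

If $\b^t=(1,\ldots,1)$, then $K(\b)\subseteq C_t$ by definition, and $C_t\subseteq K(\b)$ by Lemma~\ref{expand}.
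So $C_t$ is a $B$-cone.
It is full-dimensional and spanned by $n$ vectors, so it is simplicial.
It shares its $j$th facet with $C_{t'}$, where an edge labeled $j$ joins $t$ to $t'$, and $C_{t'}\neq C_t$ because $b_j^{t'}=-1$.
In a fan, a facet belongs to at most two full-dimensional cones, so the second assertion follows.
In finite type, Lemma~\ref{cover} shows that each cone of $\F_B$ has a relative interior point in some $C_t$, and so is a face of that $C_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL}
N. Arkani-Hamed, S. He, and T. Lam,
\emph{Cluster configuration spaces of finite type.}
SIGMA \textbf{17} (2021), 092.

\bibitem{ca1}
S. Fomin and A. Zelevinsky,
\emph{Cluster algebras I: Foundations.}
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{ca2}
S. Fomin and A. Zelevinsky,
\emph{Cluster algebras II: Finite type classification.}
Invent. Math. \textbf{154} (2003), 63--121.

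\bibitem{ca4}
S. Fomin and A. Zelevinsky,
\emph{Cluster algebras IV: Coefficients.}
Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{GHKK}
M. Gross, P. Hacking, S. Keel, and M. Kontsevich,
\emph{Canonical bases for cluster algebras.}
J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{Najera}
A. N\'ajera Ch\'avez,
\emph{A 2-Calabi-Yau realization of finite-type cluster algebras with universal coefficients.}
arXiv:1512.07939.

\bibitem{Nakanishi}
T. Nakanishi,
\emph{Cluster algebras and scattering diagrams, Part II. Cluster patterns and scattering diagrams.}
arXiv:2103.16309.

\bibitem{NZ}
T. Nakanishi and A. Zelevinsky,
\emph{On tropical dualities in cluster algebras.}
Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem{universal}
N. Reading,
\emph{Universal geometric cluster algebras.}
Math. Z. \textbf{277} (2014), 499--547. arXiv:1209.3987.

\bibitem{camb_fan}
N. Reading and D. E. Speyer,
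\emph{Cambrian fans.}
J. Eur. Math. Soc. \textbf{11} (2009), 407--447.

\bibitem{framework}
N. Reading and D. E. Speyer,
\emph{Combinatorial frameworks for cluster algebras.}
Int. Math. Res. Not. IMRN (2016), 109--173.

\bibitem{affine}
N. Reading and S. Stella,
\emph{Neighboring seeds in affine type: Universal coefficients and finite mutation-type.}
arXiv:2607.26130.

\bibitem{YZ}
S.-W. Yang and A. Zelevinsky,
\emph{Cluster algebras of finite type via Coxeter elements and principal minors.}
Transform. Groups \textbf{13} (2008), 855--895.

\end{thebibliography}

\end{document}
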